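\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\stablyto}{\xrightarrow{\ \mathrm{st}\ }}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{oproblem}{Open problem}
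\numberwithin{equation}{section}

\begin{document}

\title[Branching with exclusion on hyperbolic groups]{Asymptotic fluctuations of general branching processes with exclusion on hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let the individuals of a Crump--Mode--Jagers process occupy the vertices of a Cayley graph, and suppress every birth onto an occupied vertex. First-passage percolation is a special case. If the graph has cycles, families compete for space and the branching property is lost. We show that the fluctuation theory of Iksanov, Kolesko and Meiners nevertheless holds on every non-elementary hyperbolic group, provided the ages at reproduction have a joint density and are bounded away from $0$ and $\infty$. The process counted with a local characteristic grows like $We^{\alpha t}$. After finitely many terms $W_{\lambda,j}t^je^{\lambda t}$ with $\Real\lambda\ge\alpha/2$ have been removed, the remainder is asymptotically normal on a scale $\sqrt{t^ke^{\alpha t}}$, with variance proportional to $W$. No spectral hypothesis is made and the interaction need not be weak. For the size of a first-passage ball the limit is non-degenerate, and the square-root error bound holds almost surely. This is the analogue, for random metrics, of the bound conjectured in the hyperbolic circle problem.
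\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

An ancestor is placed at a vertex of an infinite graph at time $0$. At random ages, which may depend on each other, it tries to place a child at each neighbouring vertex. Every individual that is born does the same with an independent copy of these ages. An attempt succeeds only if the target is still vacant. We call this a \emph{general branching process with exclusion}. It describes an epidemic on a contact network in which nobody is infected twice, and also the growth of a colony of immobile cells. If the ages are independent and identically distributed, the occupied set at time $t$ is a ball of first-passage percolation.

On a regular tree exclusion only forbids a birth onto the parent, and one obtains an ordinary general (Crump--Mode--Jagers) branching process. For such processes Nerman \cite{Nerman} proved that the population, counted with a characteristic, grows like $We^{\alpha t}$ for a random $W$. Jagers \cite{Jagers} treated abstract type spaces. Second-order results for Markov and lattice models are due to Athreya \cite{Athreya} and Janson \cite{Janson04,Janson18}. The general single-type central limit theorem was obtained by Iksanov, Kolesko and Meiners \cite{IKM}. It says that each root $\lambda$ of the Malthusian equation with $\Real\lambda>\alpha/2$ contributes a random multiple of $e^{\lambda t}$, possibly with polynomial factors, and that the rest is mixed Gaussian. Kolesko, Ko{\l}odziejska and Meiners \cite{KKM} recently extended this to finitely many types. These results all rest on the independence of disjoint families. Dependence within groups of close relatives can be removed by merging individuals \cite{Olofsson}. The dependence caused by exclusion is of a different kind: two families in a tessellation of the hyperbolic plane may share a border, and compete along it, forever.

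Hyperbolic groups are a natural class of graphs on which to ask what survives, since they combine exponential growth with an abundance of cycles. Work on first-passage percolation in this setting has concentrated on geodesics and on passage times between two points. Benjamini and Tessera \cite{BT} found bi-infinite geodesics. Basu and Mj \cite{BM} proved that velocities exist, that geodesics coalesce and that the variance grows linearly; see also \cite{BM26}. Hua, Manin, Queer and Wang \cite{HMQW} bounded the number of local patterns in the occupied set. We are not aware of a second-order theorem for the size of the ball on any one-ended hyperbolic group.

For deterministic metrics the corresponding question is classical. Word metrics have rational growth series \cite{Cannon}, and first-order asymptotics are available for strongly hyperbolic metrics \cite{Cantrell}. For a lattice acting on the hyperbolic plane, the number of orbit points in a disc of radius $t$ is a finite sum of exponential terms up to an error $O(e^{2t/3})$. This bound is due to Selberg; see \cite{LP}. The hyperbolic circle problem asks whether the error is $O(e^{(1/2+\varepsilon)t})$; see \cite{PR}.

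Our main result, Theorem \ref{thm:main}, establishes the expansion and the central limit theorem of \cite{IKM} for the process with exclusion on every Cayley graph of every non-elementary hyperbolic group. The ages at reproduction are assumed to have a density and to lie in a compact subinterval of $(0,\infty)$. There is no Malthusian equation to start from, so the roots have to be constructed and their finiteness has to be proved. For the size of the ball, Theorem \ref{thm:size} gives an almost sure square-root error term and shows that it cannot be improved.

\subsection*{Organization of the paper}
Section \ref{sec:setup} contains the model and the results, and Section \ref{sec:appl} contains examples. Geometric facts and notation are collected in Section \ref{sec:prelim}. In Section \ref{sec:types} we show that conditional means evolve exactly as in a multi-type branching process. The main results are deduced in Section \ref{sec:proofs} from an expansion of the resulting mean operators, which is proved in Section \ref{sec:mean}. Section \ref{sec:disc} discusses the limits of the method.

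\section{Setup and main results}\label{sec:setup}

\subsection{The general branching process with exclusion}

Let $G$ be a group with identity $o$ and a finite symmetric generating set $\Sigma\not\ni o$. We write $d$ for the word metric, $|x|=d(o,x)$, and $U(x,r)=\{y:d(x,y)\le r\}$. Elements of $G$ are called \emph{sites}. An \emph{arc} is a pair $e=(e^-,e^+)=(x,xq)$ with $x\in G$ and $q\in\Sigma$.

The sites carry independent and identically distributed \emph{lives} $\omega_x$ with values in a standard Borel space. We work on the corresponding product space $(\Omega,\cF,\Prob)$. A life determines a vector $\xi=(X_q)_{q\in\Sigma}$ of positive ages at reproduction. It may contain further information, such as a life span. The \emph{delay} of the arc $e=(x,xq)$ is $X_e=X_q(\omega_x)$. Let $T(x,y)$ be the least total delay of a directed path from $x$ to $y$. The individual at $x$ is born at time $S(x)=T(o,x)$. We put
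\[
B_t=\{x\in G:S(x)\le t\},\qquad N(t)=\#B_t .
\]

The \emph{neighbourhood of range $r$} of $x$ lists the positions, ages and lives of the individuals within distance $r$ at the moment $x$ is born, $x$ included:
\[
\eta_x=\big\{(x^{-1}y,\;S(x)-S(y),\;\omega_y):y\in U(x,r)\cap B_{S(x)}\big\}.
\]
A \emph{characteristic} of range $r$ is a real measurable function $\varphi(\eta,u)$ of a neighbourhood $\eta$ of range $r$ and an age $u\in\R$. The process counted with $\varphi$ is
\[
\cZ_t^\varphi=\sum_{x\in G}\varphi(\eta_x,t-S(x)),\qquad t\ge0 .
\]
Range $0$ gives the usual random characteristics, which depend on the individual's own life only.

\subsection{Assumptions}

The first two assumptions are in force throughout.
\begin{itemize}
\item[\textbf{(A1)}] $G$ is Gromov hyperbolic and non-elementary, that is, not virtually cyclic.
\item[\textbf{(A2)}] The vector $\xi$ has a Lebesgue density and takes values in $[a,b]^\Sigma$ for some $0<a<b<\infty$.
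\end{itemize}
The ratio $b/a$ is arbitrary, and no regularity of the density is required. Since $G$ has exponential growth and $a|x|\le S(x)\le b|x|$, the mean Poincar\'e series
\[
\Phi(z)=\sum_{x\in G}\E[e^{-zS(x)}]
\]
has an abscissa of convergence $\alpha\in(0,\infty)$. We call $\alpha$ the \emph{Malthusian parameter}. The last assumption concerns the characteristic.
\begin{itemize}
\item[\textbf{(A3)}] $\varphi(\eta,u)=0$ for $u<0$, and $|\varphi(\eta,u)|\le Ke^{\vartheta u}$ for some $K<\infty$ and $\vartheta<\alpha/2$.
\end{itemize}

\subsection{Main results}

We begin with the law of large numbers, which supplies the random variance in the later results.

\begin{theorem}\label{thm:lln}
There is an almost surely positive $W\in L^2$ such that $e^{-\alpha t}N(t)\to W$ almost surely and in $L^2$. For every range there is a probability measure $\pi$ on neighbourhoods such that, under \textup{(A3)},
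\[
e^{-\alpha t}\cZ_t^\varphi\to a_\varphi W\quad\text{in }L^2,\qquad\text{where}\quad a_\varphi=\int_0^\infty\alpha e^{-\alpha u}\,\pi(\varphi(\cdot,u))\,du .
\]
\end{theorem}

In Section \ref{sec:types} we construct a deterministic set $\Lambda\subset\C$, independent of $\varphi$, whose elements we call \emph{roots}. Every right half-plane contains only finitely many roots. The number $\alpha$ is a root, and all other roots have smaller real part. The centering functions below are real and of the form
\begin{equation}\label{eq:H}
H(t)=a_\varphi We^{\alpha t}+\sum_{\lambda\in\Lambda:\ \alpha/2\le\Real\lambda<\alpha}\ \sum_{j}W_{\lambda,j}\,t^je^{\lambda t},
\end{equation}
with finitely many terms and random coefficients $W_{\lambda,j}\in L^2$. Let $\cN$ be a standard normal variable independent of $\cF$. We write $Y_t\stablyto Y$ if $(Y_t,X)$ converges in law to $(Y,X)$ as $t\to\infty$ for every $\cF$-measurable $X$.

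We first state the result for the population size, which corresponds to $\varphi=\1_{\{u\ge0\}}$ and $a_\varphi=1$.

\begin{theorem}\label{thm:size}
There are $H$ of the form \eqref{eq:H}, integers $k,k'\ge0$ and a constant $\sigma>0$ such that
\[
\frac{N(t)-H(t)}{\sqrt{t^ke^{\alpha t}}}\stablyto\sigma\sqrt W\,\cN
\qquad\text{and}\qquad
N(t)=H(t)+O\big(t^{k'}e^{\alpha t/2}\big)\quad\text{almost surely.}
\]
\end{theorem}

The general statement is as follows.

\begin{theorem}\label{thm:main}
Let $\varphi$ be a characteristic of any range that satisfies \textup{(A3)}. Then there are $H$ of the form \eqref{eq:H}, $k\in\N_0$ and $\sigma\ge0$ such that
\[
\frac{\cZ_t^\varphi-H(t)}{\sqrt{t^ke^{\alpha t}}}\stablyto\sigma\sqrt W\,\cN .
\]
If no root lies on the critical line $\Real z=\alpha/2$, then $k=0$. If $k>0$, then $k$ is odd and $\sigma>0$.
\end{theorem}

\begin{remark}
The $W_{\lambda,j}$ are limits of $L^2$-bounded martingales. The constants $k$ and $\sigma$ are given in \eqref{eq:sigma}. If $\alpha$ is the only root with real part at least $\alpha/2$, then $H(t)=a_\varphi We^{\alpha t}$.
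\end{remark}

\begin{corollary}\label{cor:poincare}
The function $\Phi$ extends meromorphically to $\C$, and its poles are roots. Almost surely, the random series $\sum_xe^{-zS(x)}$ extends meromorphically to $\Real z>\alpha/2$.
\end{corollary}

\section{Applications}\label{sec:appl}

\subsection{First-passage percolation}

Give the undirected edges of the Cayley graph independent lengths with a common density on $[a,b]$. When the ball around $o$ is explored in order of increasing distance, each edge is inspected once, namely when its first endpoint is reached. The distances from $o$ therefore have the same joint law as $(S(x))_{x\in G}$ in the model with independent and identically distributed $X_q$. So Theorem \ref{thm:size} describes the number of vertices in a ball of the random metric. In particular, the error in its expansion has exponent exactly $\alpha/2$. This applies to surface groups, to cocompact lattices in hyperbolic spaces of any dimension, and to the fundamental group of any closed negatively curved manifold, with arbitrary generators.

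\subsection{Local statistics of the occupied set}

Let $f$ be a real function on the subsets of $U(o,r)$ with $f(\varnothing)=0$. For finite $B\subset G$ put
\[
F(B)=\sum_{x\in G}f\big(x^{-1}B\cap U(o,r)\big).
\]
Examples are the size of the boundary of $B$ and the number of holes of a prescribed shape. The jump of $F(B_t)$ at the birth of $x$ is a bounded function of the neighbourhood of range $2r$ of $x$. Hence $F(B_t)=\cZ_t^\varphi$ for a bounded $\varphi$, and Theorems \ref{thm:lln} and \ref{thm:main} apply.

\subsection{Epidemics}

Read births as infections. Let a life also specify the ages $D_1<D_2\le\infty$ at which symptoms begin and end, with any dependence on $\xi$. The characteristic $\1_{[D_1,D_2)}(u)$ counts the symptomatic individuals, and $\1_{[0,1)}(u)$ counts the infections in the last unit of time. Both satisfy (A3). So does the characteristic that counts individuals having at least two infected neighbours at their own infection, a quantity that vanishes in the branching approximation.

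\subsection{Trees}

Let $G$ be the free product of $m+1\ge3$ groups of order two, and let the $X_q$ be independent with Laplace transform $L$. Then
\[
\Phi(z)=1+\frac{(m+1)L(z)}{1-mL(z)} .
\]
So the solutions of the Malthusian equation $mL(z)=1$ are roots, and we are in the setting of \cite{IKM}. If $X_q$ is uniform on $[1,1+\delta]$ with $\delta$ small, Hurwitz's theorem gives solutions close to $\log m\pm2\pi i$. Thus oscillating terms that dominate the Gaussian fluctuations do occur.

\section{Preliminaries for the proofs}\label{sec:prelim}

The letter $C$ denotes finite deterministic constants, which may change from line to line.

\subsection{Geodesics}

Given delays in $[a,b]$, a \emph{geodesic} is a directed path of least total delay between its endpoints. Word geodesics are the geodesics for constant delays. The function $T(x,\cdot)$ is $b$-Lipschitz for $d$. The vertices of any geodesic $(\gamma_j)$ satisfy
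\begin{equation}\label{eq:qg}
d(\gamma_i,\gamma_j)\ge(a/b)\,|i-j| .
\end{equation}

\begin{lemma}\label{lem:morse}
There is $D\ge1$ with the following properties. Let $\gamma$ be a geodesic from $x$ to $y$ and $\gamma'$ a geodesic from $x'$ to $y'$, possibly for different delays in $[a,b]$. Then each vertex of $\gamma'$ lies within $D$ of $\gamma$, or within $D+d(x,x')$ of $x$, or within $D+d(y,y')$ of $y$. Moreover, for every site $w$,
\[
d(w,\gamma)\le D+\tfrac12\big(d(x,w)+d(w,y)-d(x,y)\big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:qg} and the Morse lemma \cite[Theorem III.H.1.7]{BH}, each geodesic is at uniformly bounded Hausdorff distance from a word geodesic with the same endpoints. For word geodesics, the first assertion expresses that quadrilaterals are slim. The second is the usual comparison of the Gromov product with the distance to a side \cite[Chapter 2]{GH}.
\end{proof}

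\begin{lemma}[{\cite[Lemma 2.4]{Gouezel}}]\label{lem:ext}
There is $D'$ such that for all $x,y\in G$ some $w\in U(o,D')$ satisfies $|xwy|\ge|x|+|y|$.
\end{lemma}

\subsection{Histories}

Call a configuration of lives \emph{generic} if its delays are linearly independent over $\mathbb Q$. By (A2) almost every configuration is generic. In a generic configuration, geodesics are unique and birth times are distinct.

We allow the ancestor to sit at any site, called the \emph{source}. A \emph{history} consists of a source, a time $s\ge0$, the set $B_s$ and the lives in $B_s$, all taken from a generic configuration. Let $\cF_s$ be generated by the history of our process at time $s$. Whether $B_s$ equals a given finite set is decided by the lives in that set. So, given $\cF_s$, the lives at vacant sites are still independent with their original law. To \emph{continue} a history means to supply such lives. We then write $\tau(y)=S(y)-s$.

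The \emph{coming generation} $\cC_s$ is the set of arcs from $B_s$ to its complement. An arc $e\in\cC_s$ has the \emph{residual delay}
\[
\tau(e^-)+X_e\in(0,b].
\]
The geodesic from the source to a site $y\notin B_s$ contains exactly one arc $e\in\cC_s$. We say that $y$ and the arcs starting at $y$ \emph{descend} from $e$.

Histories form a standard Borel space. By Lusin's separation theorem \cite[Theorem 14.7]{Kechris}, a Borel function on such a space that is constant on the fibres of a Borel map is a measurable function of that map, if the range carries the trace $\sigma$-field. This gives the joint measurability of all functions of types, neighbourhoods and times defined below.

\section{The coming generation as a multi-type process}\label{sec:types}

Fix an integer $\rho\ge D+2+b(D+2)/a$. The \emph{type} $\zeta_s(e)$ of $e\in\cC_s$ consists of the following data, translated so that $e^-$ becomes $o$:
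\begin{itemize}
\item the arc $e$ and the set $B_s\cap U(e^-,\rho)$;
\item the residual delays of the arcs of $\cC_s$ with both ends in $U(e^-,\rho)$.
\end{itemize}
Let $\cT$ be the set of types that occur in some history. It is a subset of a finite disjoint union of cubes $(0,b]^j$.

Different arcs of $\cC_s$ have dependent families. The next lemma shows that the law of each single family depends on the type alone. Its proof is modelled on Cannon's proof that a hyperbolic group has finitely many cone types \cite{Cannon}. Put $\ell_r=b(D+r)+1$.

\begin{lemma}\label{lem:closure}
Consider two histories with occupied sets $B$ and $B'$. Suppose that an arc $e$ belongs to both coming generations and has the same type in both. Continue the histories with the same lives outside $B\cup B'$, and let $\tau,\tau'$ be the relative birth times. Then almost surely:
\begin{itemize}
\item[(a)] the same sites descend from $e$ in the two continuations, and $\tau=\tau'$ on these sites;
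\item[(b)] if $y$ descends from $e$ and $\tau(y)\ge\ell_r$, then $U(y,r)$ is disjoint from $B\cup B'$ and $\tau=\tau'$ on $U(y,r)$.
\end{itemize}
\end{lemma}

\begin{proof}
Call $y$ \emph{common} if $y=e^-$, or if the two geodesics to $y$ contain $e$, agree from there on, and satisfy $\tau=\tau'$ at all vertices after $e^-$. Let $y$ be common. Let $z\notin B$ satisfy either $d(y,z)\le1$, or $d(y,z)\le r$ and $\tau(y)\ge\ell_r$. Work in the first continuation, and let $e_1$ be the arc by which the geodesic to $z$ leaves $B$. We claim that each vertex $v$ of this geodesic from $e_1^-$ onwards satisfies
\begin{equation}\label{eq:alt}
d(v,e^-)\le\rho-1\qquad\text{or}\qquad v\notin B\cup B'.
\end{equation}

By Lemma \ref{lem:morse} there are two cases. In the first, $d(v,y)\le D+r$ and $\tau(y)=\tau'(y)\ge\ell_r$. Then $\tau(v)$ and $\tau'(v)$ are positive by the Lipschitz property, so $v\notin B\cup B'$.

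In the second, $v$ is within $D+1$ of a vertex $w$ of the geodesic to $y$. If $\tau(w)>b(D+1)$, then $w$ comes after $e^-$, so $\tau'(w)=\tau(w)$ and again $\tau(v),\tau'(v)>0$. Otherwise we use $\tau(v)>-b$ and $\tau(e^-)\in(-b,0]$ to get $|\tau(w)-\tau(e^-)|\le b(D+2)$. As $w$ and $e^-$ lie on one geodesic from the source, $d(w,e^-)\le b(D+2)/a$. Hence $d(v,e^-)\le\rho-1$, and \eqref{eq:alt} is proved.

Since $e_1^-\in B$, both ends of $e_1$ lie in $U(e^-,\rho)$. The types agree, so $e_1$ belongs to the second coming generation and has the same residual delay there. The later vertices are outside $B$. By \eqref{eq:alt} and the equality of the types they are also outside $B'$, so they carry the same lives in both continuations. Thus $z\notin B'$, and the path from $e_1$ onwards reaches $z$ at relative time $\tau(z)$ in the second continuation too. In particular $\tau'(z)\le\tau(z)$. Exchanging the two histories gives $\tau'(z)=\tau(z)$. By uniqueness, the two geodesics to $z$ agree from $e_1$ onwards.

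Induction along geodesics, starting at $e^-$, now shows that each descendant of $e$ in either continuation is common. This is (a). In (b), $\tau$ and $\tau'$ are positive on $U(y,r)$, and the above applies to every $z\in U(y,r)$.
\end{proof}

Let $\cB$ be the space of bounded measurable complex functions on $\cT$ with the supremum norm. Put $t_0=\ell_\rho+b$. If $t\ge t_0$, each $e'\in\cC_{s+t}$ satisfies $\tau(e'^-)\ge\ell_\rho$. By Lemma \ref{lem:closure} we may therefore define
\begin{equation}\label{eq:Q}
Q_tf(\zeta)=\E\bigg[\sum_{e'\in\cC_{s+t}\text{ descending from }e}f(\zeta_{s+t}(e'))\bigg],\qquad t\ge t_0,\ f\in\cB,
\end{equation}
by continuing any history with an arc $e$ of type $\zeta$. The $Q_t$ are positive operators, their norms are locally bounded in $t$, and conditioning at an intermediate time gives $Q_{t+t'}=Q_tQ_{t'}$. The mean measures
\[
\mu_t(f)=\E\Big[\sum_{e\in\cC_t}f(\zeta_t(e))\Big]
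\]
satisfy $\mu_t=\mu_0Q_t$ for $t\ge t_0$.

We call $\lambda\in\C$ a \emph{root} if some nonzero $f\in\cB$ satisfies $Q_tf=e^{\lambda t}f$ for all $t\ge t_0$. This defines $\Lambda$. The following proposition is proved in Section \ref{sec:mean}.

\begin{proposition}\label{prop:mean}
\textup{(a)} For each $\theta\in\R$ there are a finite-rank projection $\Pi$ of $\cB$, given by a real signed kernel, and a real operator $A$ on its range such that
\[
Q_t\Pi=\Pi Q_t=e^{tA}\Pi,\qquad\|Q_t-e^{tA}\Pi\|\le Ce^{\theta t},\qquad t\ge t_0 .
\]
The eigenvalues of $A$ are the roots with real part at least $\theta$.

\textup{(b)} There is $\varepsilon\in(0,\alpha/2)$ such that, for $\theta=\alpha-\varepsilon$, the projection is nonzero and $A=\alpha\,\mathrm{Id}$. Denote this projection by $\Pi_\alpha$ and put $\mu=\mu_0\Pi_\alpha$. Then $e^{-\alpha t}\mu_t-\mu=O(e^{-\varepsilon t})$ in total variation.

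\textup{(c)} If $g$ is a real function in the range of $\Pi_\alpha$ and $\mu(g)=0$, then $g=0$ $\mu$-almost everywhere.
\end{proposition}

\section{Proofs of the main results}\label{sec:proofs}

We follow the plan of \cite[Section 6]{IKM}. The centered process is rewritten as a process counted with a centered characteristic. The fast-growing terms are removed from that characteristic, and the martingale central limit theorem is applied to what is left. The new point is that, by Lemma \ref{lem:closure}, the centered characteristic has finite range in spite of the interaction.

\subsection{Centered characteristics}

List the sites in order of birth as $x_1=o,x_2,\dots$. Let $\cG_i$ be generated by $x_1,\dots,x_i$ and their lives, with $\cG_0$ trivial. Then $x_i$, $S(x_i)$ and all of $\eta_{x_i}$ except the life of $x_i$ are $\cG_{i-1}$-measurable. That life is independent of $\cG_{i-1}$.

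A characteristic $\chi$ is \emph{centered} if its average over the life of the central individual is zero. Then the $\chi(\eta_{x_i},t-S(x_i))$ are martingale differences for each $t$, and infinite sums are taken in this order. For $j\in\Z$ let $K_j(\chi)$ be the supremum of $|\chi(\eta,u)|$ over all $\eta$ and $u\in[j,j+1)$. By orthogonality,
\begin{equation}\label{eq:L2}
\E\big[|\cZ_t^\chi|^2\big]=\E\big[\cZ_t^{|\chi|^2}\big]\le\sum_{j\le t}K_j(\chi)^2\,\E[N(t-j)],
\end{equation}
and the series $\cZ_t^\chi$ converges almost surely and in $L^2$ if the middle term is finite.

For $f\in\cB$ consider $\sum_{e\in\cC_{S(x)}}f(\zeta_{S(x)}(e))$ minus its average over the life of $x$. Only arcs starting in $U(x,\rho)$ contribute to this difference. It is therefore a centered function of the neighbourhood of range $2\rho$. We denote it by $\Delta f(\eta_x)$. The map $\Delta$ is linear and $|\Delta f|\le C\|f\|$.

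The next lemma uses only part (a) of Proposition \ref{prop:mean}.

\begin{lemma}\label{lem:reduce}
Let $\varphi$ have range $r$, vanish for $u<0$ and satisfy $|\varphi|\le Ke^{\vartheta u}$ for some $\vartheta\in\R$. Let $\theta>\vartheta$, with associated $\Pi$ and $A$. Then there are a real $g$ in the range of $\Pi$ with $\|g\|\le CK$ and a centered characteristic $\chi$, vanishing for $u<0$, such that for $s,t,u\ge0$
\begin{align}
\E[\cZ_{s+u}^\varphi\mid\cF_s]&=\sum_{e\in\cC_s}(e^{uA}g)(\zeta_s(e))+O(Ke^{\theta u}),\label{eq:cond}\\
\cZ_t^\varphi&=\E[\cZ_t^\varphi]+\cZ_t^\chi,\label{eq:dec}\\
\chi(\eta,u)&=\Delta(e^{uA}g)(\eta)+O(Ke^{\theta u}).\label{eq:chi}
\end{align}
The constants are deterministic and depend on $\varphi$ only through $r$ and $\vartheta$. The one in \eqref{eq:cond} may depend on $s$.
\end{lemma}

\begin{proof}
For a history $h$ at time $s$, let $M(h,u)$ be the mean of $\cZ^\varphi_{s+u}$ when $h$ is continued. Put $t_1=t_0+\ell_r+1$ and
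\[
\kappa(v)=\int_{t_0}^\infty\1_{(\ell_r,\ell_r+1]}(v-w)\,dw=\min\{1,(v-t_0-\ell_r)^+\}.
\]
Split $M=M_1+M_2$ by giving the site $y$ the weight $\kappa(\tau(y))$ in $M_1$ and $1-\kappa(\tau(y))$ in $M_2$.

\emph{The term $M_1$.} By Lemma \ref{lem:closure},
\[
g_v(\zeta)=\E\bigg[\sum_{y\text{ descending from }e}\1_{(\ell_r,\ell_r+1]}(\tau(y))\,\varphi(\eta_y,v-\tau(y))\bigg]
\]
depends only on $v$ and the type $\zeta$ of $e$. It vanishes for $v<0$, and $\|g_v\|\le CKe^{\vartheta v}$. Conditioning at time $s+w$ and integrating over $w\ge t_0$ gives
\[
M_1(h,u)=\sum_{e\in\cC_s}f_u(\zeta_s(e)),\qquad f_u=\int_0^{(u-t_0)^+}Q_{u-v}\,g_v\,dv .
\]
The eigenvalues of $A$ have real part at least $\theta>\vartheta$. So $g=\int_0^\infty e^{-vA}\Pi g_v\,dv$ converges, $\|g\|\le CK$, and
\[
f_u-e^{uA}g=\int_0^{(u-t_0)^+}\big(Q_{u-v}-e^{(u-v)A}\Pi\big)g_v\,dv-\int_{(u-t_0)^+}^\infty e^{(u-v)A}\Pi g_v\,dv
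\]
has norm $O(Ke^{\theta u})$.

\emph{The term $M_2$.} It involves only sites born by time $s+t_1$. Their number is bounded in terms of $s$, and \eqref{eq:cond} follows.

Now let $s=S(x)$ and change the life of $x$. A path through $x$ reaches a site at distance more than $t_1/a$ from $x$ only after time $s+t_1$. So only the terms of $M_2$ with $y\in U(x,r+t_1/a)$ can change. For these sites $|\tau(y)|\le C$, so their terms are $O(Ke^{\vartheta u})$. They are determined by the ages and lives in $U(x,2r+2t_1/a+1)$, because a path makes at most $t_1/a+1$ steps between the times $s$ and $s+t_1$.

\emph{The characteristic $\chi$.} Let $h$ be the history at the birth of $x$. For $u\ge0$ let $\chi(\eta_x,u)$ be $M(h,u)$ minus its average over the life of $x$. By the above, this is a centered characteristic of finite range and equals $\Delta f_u(\eta_x)+O(Ke^{\vartheta u})$. This gives \eqref{eq:chi}. Finally,
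\[
\E[\cZ_t^\varphi\mid\cG_i]-\E[\cZ_t^\varphi\mid\cG_{i-1}]=\chi(\eta_{x_i},t-S(x_i)),
\]
both sides being zero if $S(x_i)>t$. Summing over $i$ gives \eqref{eq:dec}.
\end{proof}

\subsection{The law of large numbers}

Let $\varepsilon$ be as in Proposition \ref{prop:mean}(b). Applying \eqref{eq:cond} with $s=0$ and $\theta=\alpha-\varepsilon$ shows that $\E[N(t)]\le Ce^{\alpha t}$.

\begin{lemma}\label{lem:lln}
There are an almost surely positive $W\in L^2$ and, for each range, a probability measure $\pi$ and a constant $C$ with the following property. If a characteristic $\psi$ of that range satisfies $\sum_{j\le t}K_j(\psi)e^{-\alpha j}<\infty$, where $t\ge0$, then
\begin{equation}\label{eq:lln}
\bigg\|e^{-\alpha t}\cZ_t^\psi-W\int_{-\infty}^{\lfloor t\rfloor+1}\alpha e^{-\alpha u}\pi(\psi(\cdot,u))\,du\bigg\|_2\le C\sum_{j\le t}K_j(\psi)\,e^{-\alpha j}e^{-\varepsilon(t-j)} .
\end{equation}
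\end{lemma}

\begin{proof}
First let $|\psi|\le K$, with $\psi=0$ for $u\notin[0,1)$. Apply Lemma \ref{lem:reduce} with $\vartheta=0$ and $\theta=\alpha-\varepsilon$, and put
\[
W^\psi=\mu_0(g)+\sum_xe^{-\alpha S(x)}\Delta g(\eta_x).
\]
The centered characteristic $\chi-e^{\alpha u}\Delta g$ is $O(Ke^{\theta u})$ for $u\ge0$ and $O(Ke^{\alpha u})$ for $u<0$. Since $2\theta>\alpha$, \eqref{eq:L2} yields
\begin{equation}\label{eq:rate}
\|e^{-\alpha t}\cZ_t^\psi-W^\psi\|_2\le CKe^{-\varepsilon t}.
\end{equation}
By \eqref{eq:cond},
\[
\E[W^\psi\mid\cF_s]=e^{-\alpha s}\sum_{e\in\cC_s}g(\zeta_s(e)),\qquad\E[W^\psi]=\mu_0(g)=\mu(g).
\]
If $\E[W^\psi]=0$, then Proposition \ref{prop:mean}(c) gives
\[
\E[|W^\psi|]\le\lim_{s\to\infty}e^{-\alpha s}\mu_s(|g|)=\mu(|g|)=0 .
\]

Let $\psi_0=\1_{[0,1)}(u)$ and $W=W^{\psi_0}/(1-e^{-\alpha})$. We have $\E[W]>0$, since otherwise \eqref{eq:rate} would make $\Phi$ converge to the left of $\alpha$. By linearity, $W^\psi=\nu(\psi)W$ with the constant
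\[
\nu(\psi)=\lim_{t\to\infty}e^{-\alpha t}\,\E[\cZ_t^\psi]/\E[W].
\]
The convergence is uniform over $|\psi|\le1$, so $\nu$ is a measure. By shifting $t$, the limit exists for all bounded $\psi$ supported by a bounded set of ages. It is multiplied by $e^{-\alpha v}$ when $\psi(\eta,u)$ is replaced by $\psi(\eta,u-v)$. Hence $\nu=\pi\otimes\alpha e^{-\alpha u}du$ for a measure $\pi$, and the choice $\psi=\psi_0$ shows that $\pi$ has mass one.

For general $\psi$ write $\cZ_t^\psi=\sum_{j\le t}\cZ_{t-j}^{\psi_j}$ with $\psi_j(\eta,u)=\psi(\eta,j+u)\1_{[0,1)}(u)$. Then \eqref{eq:rate} gives \eqref{eq:lln}.

In particular $\|e^{-\alpha t}N(t)-W\|_2=O(e^{-\varepsilon t})$, so $e^{-\alpha t}N(t)\to W$ almost surely along the integers. As $N$ is monotone, $\{W>0\}$ agrees almost surely with $\{\liminf_te^{-\alpha t}N(t)>0\}$. Changing finitely many lives changes all birth times by a bounded amount, so this is a tail event. It has positive probability, hence probability one.
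\end{proof}

Lemma \ref{lem:lln} gives the $L^2$ assertions of Theorem \ref{thm:lln}. Its proof also shows that
\begin{equation}\label{eq:sup}
\sup_{t\ge0}e^{-\alpha t}N(t)<\infty\quad\text{almost surely.}
\end{equation}
Almost sure convergence along real $t$ will follow from Theorem \ref{thm:size}.

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:main}

Choose $\theta\in(\max\{\vartheta,0\},\alpha/2)$ such that no root has real part in $[\theta,\alpha/2)$, and apply Lemma \ref{lem:reduce}. The Jordan form of $A$ gives a finite expansion
\[
\Delta(e^{uA}g)(\eta)=\sum_{\lambda\in\Lambda:\ \Real\lambda\ge\alpha/2}\ \sum_{l\ge0}c_{\lambda,l}(\eta)\,u^le^{\lambda u},\qquad u\in\R,
\]
with bounded centered coefficients. Put
\[
v_l=\sum_{\Real\lambda=\alpha/2}\pi(|c_{\lambda,l}|^2),\qquad n=\max\{l:v_l>0\},
\]
with $n=-1$ if all $v_l$ vanish. Let $P_1(\eta,u)$ be the sum of the terms with $\Real\lambda>\alpha/2$. Let $P_2(\eta,u)$ be the sum of those with $\Real\lambda=\alpha/2$ and $l>n$. Both are real.

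\emph{The centering.} For each term of $P_1$ or $P_2$ and each $j\ge0$, the series
\[
\sum_xc_{\lambda,l}(\eta_x)\,S(x)^je^{-\lambda S(x)}
\]
is an $L^2$-bounded martingale. For $P_1$ this follows from $\E[N(t)]\le Ce^{\alpha t}$. For $P_2$ we have $\pi(|c_{\lambda,l}|^2)=0$, so it follows from the consequence
\begin{equation}\label{eq:null}
\E\bigg[\sum_{x:\ t-1<S(x)\le t}|c_{\lambda,l}(\eta_x)|^2\bigg]\le Ce^{(\alpha-\varepsilon)t}
\end{equation}
of \eqref{eq:lln}. Expanding the powers of $t-S(x)$, we see that
\[
H(t)=\mu_0(e^{tA}g)+\cZ_t^{P_1}+\cZ_t^{P_2}
\]
is a linear combination of the functions $t^je^{\lambda t}$ with coefficients in $L^2$. By Proposition \ref{prop:mean}(b), only $j=0$ occurs for $\lambda=\alpha$.

Let $\tilde\chi=\chi-P_1-\1_{\{u\ge0\}}P_2$. By \eqref{eq:cond} with $s=0$ and \eqref{eq:dec},
\begin{equation}\label{eq:final}
\cZ_t^\varphi-H(t)=\cZ_t^{\tilde\chi}-\cZ_t^{\1_{\{u<0\}}P_2}+O(e^{\theta t}).
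\end{equation}
By \eqref{eq:null}, the second term on the right has second moment at most
\[
C\sum_{j\ge1}j^Ce^{-\alpha j}e^{(\alpha-\varepsilon)(t+j)}=O(e^{(\alpha-\varepsilon)t}),
\]
so it is negligible.

\emph{The martingale central limit theorem.} For some $\theta'>\alpha/2$ we have, uniformly in $\eta$,
\begin{equation}\label{eq:tilde}
\tilde\chi(\eta,u)=
\begin{cases}
\displaystyle\sum_{\Real\lambda=\alpha/2}\ \sum_{l\le n}c_{\lambda,l}(\eta)\,u^le^{\lambda u}+O(e^{\theta u}),&u\ge0,\\[2ex]
O(e^{\theta'u}),&u<0.
\end{cases}
\end{equation}
Define
\begin{equation}\label{eq:sigma}
\begin{aligned}
&k=0,&&\sigma^2=\int_\R\alpha e^{-\alpha u}\pi(\tilde\chi(\cdot,u)^2)\,du&&\text{if }n=-1,\\
&k=2n+1,&&\sigma^2=\frac{\alpha v_n}{2n+1}&&\text{if }n\ge0.
\end{aligned}
\end{equation}
Apply \eqref{eq:lln} to $\psi=\tilde\chi^2$. If $n=-1$, the integral tends to $\sigma^2$ and the error tends to zero. If $n\ge0$, the error is $O(t^{2n})$ and the integral is $\sigma^2t^{2n+1}+O(t^{2n})$, because $\int_0^tu^{2n}e^{iyu}du=O(t^{2n})$ for real $y\ne0$. In both cases
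\[
t^{-k}e^{-\alpha t}\sum_i\tilde\chi(\eta_{x_i},t-S(x_i))^2\to\sigma^2W\quad\text{in }L^2 .
\]
By \eqref{eq:tilde}, the martingale differences $\tilde\chi(\eta_{x_i},t-S(x_i))/\sqrt{t^ke^{\alpha t}}$ are bounded by a deterministic quantity that tends to zero.

Along any sequence $t\to\infty$, truncate the series after so many terms that the normalized tails tend to zero in $L^2$. The resulting martingale array has the same filtration in every row. Its increments tend to zero uniformly, and its sums of squares tend to $\sigma^2W$. By \cite[Theorem 3.2]{HH}, its row sums converge stably to $\sigma\sqrt W\cN$. With \eqref{eq:final} this proves the limit theorem. Comparison with Theorem \ref{thm:lln} identifies the coefficient of $e^{\alpha t}$ in $H$ as $a_\varphi W$. \qed

\subsection{Proofs of Theorem \ref{thm:size} and Corollary \ref{cor:poincare}}

Take $\varphi=\1_{\{u\ge0\}}$ in Section \ref{sub:main}.

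\emph{Positivity of $\sigma$.} Suppose that $\sigma=0$. Then $n=-1$, and for $\pi$-almost every $\eta$ we have $\tilde\chi(\eta,u)=0$ for almost every $u$. Negative $u$ show that $P_1(\eta,\cdot)$ vanishes identically, and so does $P_2(\eta,\cdot)$ for $\pi$-almost every $\eta$. Hence
\[
J(\eta)=\int_0^b\chi(\eta,u)\,du
\]
vanishes $\pi$-almost everywhere. By \eqref{eq:lln}, the expected number of $x\in B_t$ with $J(\eta_x)\ne0$ is $o(e^{\alpha t})$.

Now condition on $\cG_{i-1}$ and write $x=x_i$. For $w\in[a,b]^\Sigma$ let $F(w)$ be the conditional mean of $\int_0^bN(S(x)+u)\,du$ when the delays of $x$ are set to $w$. Then $J(\eta_x)=F(\xi(\omega_x))-\bar F$ for a constant $\bar F$. Let $p_q(w)$ be the corresponding conditional probability that $xq$ is a child of $x$.

Lowering $w_q$ delays no birth. If $xq$ is a child of $x$, it makes that birth strictly earlier. So $F$ increases strictly when $w_q$ is lowered from a point with $p_q(w)>0$. The set $\{F=\bar F,\ p_q>0\}$ therefore meets each line in the $q$-th coordinate direction at most once, and is a Lebesgue null set. By (A2), almost surely every individual with a child has $J(\eta_x)\ne0$. There are at least $(N(t)-1)/\#\Sigma$ such individuals in $B_t$, which is a contradiction.

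\emph{The almost sure bound.} By \eqref{eq:cond} and \eqref{eq:dec}, for some $p\in\N$,
\[
N(t)-H(t)=\cZ_t^{\chi-P_1}+O(t^pe^{\alpha t/2}),
\]
with a random constant. We may also assume $|\chi-P_1|\le\bar\chi(u)$, where $\bar\chi(u)=C(1+u)^pe^{\alpha u/2}$ for $u\ge0$ and $\bar\chi(u)=Ce^{\theta'u}$ for $u<0$. The bounds $\bar\chi(t-S(x_i))$ are predictable. By \eqref{eq:sup}, the sum $V_t$ of their squares is almost surely $O(t^{2p+1}e^{\alpha t})$. The Azuma--Hoeffding inequality for predictable bounds gives
\[
\Prob\big(|\cZ_t^{\chi-P_1}|>t^{p+2}e^{\alpha t/2},\ V_t\le t^{2p+2}e^{\alpha t}\big)\le2e^{-t^2/2}.
\]
Take $\lceil e^{\alpha j}\rceil$ equally spaced times in each interval $[j,j+1)$. By the Borel--Cantelli lemma, the asserted bound holds along this grid with $k'=p+2$. Between consecutive grid points $H$ changes by $O(1)$ and $N$ is monotone, so the bound holds for all $t$. This completes the proofs of Theorems \ref{thm:size} and \ref{thm:lln}.

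\emph{The Poincar\'e series.} The second part of Corollary \ref{cor:poincare} follows from the almost sure bound and
\[
\sum_xe^{-zS(x)}=z\int_0^\infty e^{-zt}N(t)\,dt .
\]
For the first part let $\psi=\1_{[0,\delta)}(u)$ with $\delta>0$. By \eqref{eq:cond}, $\E[\cZ_t^\psi]=\mu_0(e^{tA}g)+O(e^{\theta t})$, where $\theta\in\R$ is arbitrary. The Laplace transform of this function is $\Phi(z)(1-e^{-\delta z})/z$. It is thus meromorphic on $\C$ with poles in $\Lambda$ for every $\delta$, and the same holds for $\Phi$. This last argument uses only Proposition \ref{prop:mean}(a). \qed

\section{Asymptotic expansion of the mean}\label{sec:mean}

It remains to prove Proposition \ref{prop:mean}. From Section \ref{sec:proofs} we use only Lemma \ref{lem:reduce} and the meromorphy of $\Phi$, and only after part (a) has been established.

\subsection{Compactness}

Let $\mathrm{Leb}$ be Lebesgue measure on the union of cubes that contains $\cT$. Its outer measure is a finite measure on the trace $\sigma$-field of $\cT$, for which we use the same symbol.

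\begin{lemma}\label{lem:ac}
$\|Q_{t_0}\1_F\|\to0$ as $\mathrm{Leb}(F)\to0$.
\end{lemma}

\begin{proof}
Fix a history at time $s$ and $e\in\cC_s$. Let $V$ be the set of vacant sites in $U(e^-,\rho+2t_0/a+2)$. Fix an arc $e'$ and a set $V'\subset V$. Consider the event that $e'\in\cC_{s+t_0}$ descends from $e$ and that $B_{s+t_0}\cap V=V'$. Only boundedly many pairs $(e',V')$ can occur.

On this event $U(e'^-,\rho)\subset V$, so the discrete part of the type of $e'$ is fixed. The birth time of a site in $V'\cap U(e'^-,\rho)$ is the least arrival time along paths that begin with an arc of $\cC_s$ and then stay in $V'$. It is thus a fixed function of the delays of the arcs within $V'$. Each residual delay in the type of $e'$ is such a birth time plus $X_{e''}-s-t_0$. Here the arcs $e''$ are distinct and lead out of $V'$.

Integrate first over the $X_{e''}$. By Fubini's theorem, the delay vectors in $[a,b]^{V'\times\Sigma}$ for which these formulas give a point of a Borel set $F$ have Lebesgue measure at most $C\,\mathrm{Leb}(F)$. Since $\#V'$ is bounded, (A2) shows that their probability tends to zero uniformly with $\mathrm{Leb}(F)$.
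\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mean}(a)]
We use the Dunford--Pettis argument. A bounded sequence in $\cB$ has a subsequence that converges weak$^*$ in $L^\infty(\mathrm{Leb})$. By Lemma \ref{lem:ac}, its image under $Q_{t_0}$ converges pointwise. By the same lemma and Egorov's theorem, $Q_{t_0}$ turns bounded pointwise convergence into uniform convergence. Hence $Q_{2t_0}$ is compact.

Let $\Pi$ be the Riesz projection of $Q_{2t_0}$ for the eigenvalues of modulus at least $e^{2t_0\theta}$. It is real, has finite rank and commutes with each $Q_t$. The spectral radius formula and the semigroup property give $\|Q_t(\mathrm{Id}-\Pi)\|\le Ce^{\theta t}$.

On the range of $\Pi$ each $Q_t$ is invertible, because it is a factor of a power of $Q_{2t_0}$. So $t\mapsto Q_t$ extends to a measurable homomorphism from $\R$ to the invertible maps of this finite-dimensional space. Such a homomorphism has the form $e^{tA}$. Its eigenvalues are precisely the roots with real part at least $\theta$. Finally, $\Pi=e^{-t_0A}\Pi Q_{t_0}$ is continuous under bounded pointwise convergence, so it is given by a kernel.
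\end{proof}

\subsection{The dominant root}

The next proof uses a supermultiplicativity argument of the kind found in \cite[Lemma 2.5]{Gouezel}.

\begin{lemma}\label{lem:simple}
The function $\Phi$ has a simple pole at $\alpha$, and $\|Q_t\|\le Ce^{\alpha t}$.
\end{lemma}

\begin{proof}
Since $\Phi$ is the Laplace transform of a positive measure, it is singular at its abscissa of convergence. As it is meromorphic, $\alpha$ is a pole, say of order $p\ge1$.

For $x,y\in G$ choose $w$ as in Lemma \ref{lem:ext}. By Lemma \ref{lem:morse}, $T(o,x)$ depends only on the lives within $D$ of a word geodesic from $o$ to $x$, and likewise for $T(xw,xwy)$. Suppose that a vertex $v$ of the first word geodesic is within $2D$ of the second. Then
\[
|x|+|y|\le|xwy|\le|x|-d(v,x)+2D+|y| .
\]
So the two sets of lives overlap only in $U(x,3D)$. Resampling the lives there changes each passage time by a bounded amount. For $z\in(\alpha,\alpha+1]$ we obtain
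\[
\E[e^{-zS(x)}]\,\E[e^{-zS(y)}]\le C\,\E[e^{-zS(xwy)}].
\]
By Lemma \ref{lem:morse} again, $x$ is at bounded distance from a word geodesic from $o$ to $xwy$. So a given site $v$ arises as $xwy$ from at most $C(1+|v|)\le C(1+S(v))$ pairs. Summing gives
\[
\Phi(z)^2\le C\big(\Phi(z)-\Phi'(z)\big).
\]
Hence $2p\le p+1$, that is, $p=1$.

It follows that $|\Phi(z)|\le C/(\Real z-\alpha)$ for $\alpha<\Real z\le\alpha+1$. Consider the expansion \eqref{eq:cond} of $\E[\cZ_t^{\psi_0}]$ for $\psi_0=\1_{[0,1)}(u)$. Its Laplace transform shows that it has no term with real exponent above $\alpha$, and no polynomial factor when the real exponent equals $\alpha$. Thus $\E[N(t)]\le Ce^{\alpha t}$.

Finally, a descendant $y$ of $e$ with $\tau(y)\le t$ is reached from $e^+$ within time $t$ through vacant sites. So $\|Q_t\|=\|Q_t1\|\le\#\Sigma\cdot\E[N(t)]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mean}(b)]
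Choose $\varepsilon\in(0,\alpha/2)$ such that no root has real part in $[\alpha-\varepsilon,\alpha)$, and take $\theta=\alpha-\varepsilon$ in (a). Then $\Pi\ne0$, as $\Phi$ has a pole at $\alpha$. By Lemma \ref{lem:simple}, $A-\alpha$ is diagonalizable with purely imaginary eigenvalues. So there are $t_j\to\infty$ with $e^{t_j(A-\alpha)}\to\mathrm{Id}$. For each $t\in\R$ the operator
\[
e^{t(A-\alpha)}\Pi=\lim_je^{-\alpha(t+t_j)}Q_{t+t_j}
\]
is therefore positive.

In particular $\Pi$ is positive. The real functions in its range, ordered pointwise, form a vector lattice in which $f$ and $g$ have the supremum $\Pi(\max\{f,g\})$. A finite-dimensional Archimedean vector lattice is isomorphic to some $\R^j$ with the coordinate order \cite[Section II.3]{Schaefer}. The maps $e^{t(A-\alpha)}$ are automorphisms of its positive cone, so they permute the $j$ extreme rays. By continuity in $t$ they fix each ray. They act on it by a positive eigenvalue of modulus one. Hence $A=\alpha\,\mathrm{Id}$. The assertion about $\mu_t$ follows from $\mu_t=\mu_0Q_t$.
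\end{proof}

\subsection{Coalescence}

Part (c) is an irreducibility statement. It corresponds to the familiar difficulty that the Cannon automaton may have several maximal components; compare \cite{CF,Gouezel}. We deduce it from the coalescence of geodesics, which we force by making one path fast and its surroundings slow. Such modifications go back to \cite{BK}, and coalescence on hyperbolic groups was proved in \cite{BM}. We need a version for exponentially tilted laws.

Let $c=(c_q)\in(a,b)^\Sigma$ be a Lebesgue density point of the set on which the density of $\xi$ is positive. For small $\delta>0$, the law of $\xi$ then charges the box $\prod_q[c_q,c_q+\delta]$. It also charges each box obtained from this one by replacing a single factor with $[c_q-2\delta,c_q-\delta]$. Fix such a $\delta$. The \emph{$c$-length} of a path is its total delay when each arc $(x,xq)$ has delay $c_q$. For each $y\in G$ fix a path $\beta=(\beta_0,\dots,\beta_{n_y})$ from $o$ to $y$ of least $c$-length.

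\begin{lemma}\label{lem:highway}
There are $L'$ and $p>0$, and for each $r$ a number $r'$, such that the following holds for all $y$ and $r'\le i\le n_y-r'$. There is an event $\cH_{y,i}$ of probability at least $p$, depending only on the lives in $U(\beta_i,L')$, on which every geodesic from a site of $U(o,r)$ to a site of $U(y,r)$ passes through $\beta_i$.
\end{lemma}

\begin{proof}
Let $L$ be a large integer and $L'=D+b(L+2D)/a$. Call the arcs of $(\beta_{i-L},\dots,\beta_{i+L})$ \emph{fast}. Let $\cH_{y,i}$ be the event that each arc $(x,xq)$ with $x\in U(\beta_i,L')$ has its delay in $[c_q-2\delta,c_q-\delta]$ if it is fast, and in $[c_q,c_q+\delta]$ otherwise. At most one fast arc starts at each site, so the probability of this event is bounded below.

Let $\gamma$ be a geodesic as in the statement. If $r'$ is large, Lemma \ref{lem:morse} gives a vertex $w_1$ of $\gamma$ within $D$ of $\beta_{i-L}$. Applying the lemma twice more to the remaining parts of the two paths gives vertices $w_2,w_3$ within $D$ of $\beta_i,\beta_{i+L}$, such that $w_1,w_2,w_3$ occur on $\gamma$ in this order.

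Let $\ell$ be the $c$-length of $(\beta_{i-L},\dots,\beta_i)$. On $\cH_{y,i}$, the part of $\gamma$ from $w_1$ to $w_2$ has total delay at most $\ell-\delta L+2bD$. So it stays in $U(\beta_i,L')$. Its $c$-length is at least $\ell-2bD$. Hence it uses at least $L/2-2bD/\delta$ fast arcs. By Lemma \ref{lem:morse} it stays within $2D$ of $(\beta_{i-L},\dots,\beta_i)$, so by \eqref{eq:qg} it contains at most $2Db/a$ vertices $\beta_j$ with $j>i$. For large $L$ it therefore contains some $\beta_j$ with $i-L\le j\le i$. In the same way, the part from $w_2$ to $w_3$ contains some $\beta_j$ with $i\le j\le i+L$.

Suppose that $\gamma$ avoids $\beta_i$. Then between $w_1$ and $w_3$ it makes consecutive visits $\beta_j,\beta_{j'}$ to $\{\beta_{i-L},\dots,\beta_{i+L}\}$ with $j<i<j'$. Between these visits it uses no fast arc. Its delay there is at least the $c$-length of $(\beta_j,\dots,\beta_{j'})$, which exceeds the actual delay of that path. This is impossible for a geodesic.
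\end{proof}

For $z\in(\alpha,\alpha+1]$ let $\Prob_{z,y}$ be the law with density proportional to $e^{-zS(y)}$. Changing $j$ lives changes $S(y)$ by at most $bj$. So an event $F$ that depends on $j$ lives satisfies
\begin{equation}\label{eq:energy}
\Prob_{z,y}(F\mid\text{all other lives})\ge e^{-(\alpha+1)bj}\,\Prob(F).
\end{equation}
By \eqref{eq:qg}, the balls $U(\beta_i,L')$ are disjoint for indices that differ by more than $2L'b/a$. Hence there is $p'>0$ such that, for each set $I$ of consecutive indices allowed in Lemma \ref{lem:highway},
\begin{equation}\label{eq:coal}
\Prob_{z,y}(\text{no }\cH_{y,i}\text{ with }i\in I\text{ occurs})\le Ce^{-p'\#I},
\end{equation}
uniformly in $z$ and $y$.

\subsection{Proof of Proposition \ref{prop:mean}(c)}

Let $f\in\cB$ be nonnegative. Call a site $v$ \emph{$f$-active} for a given source if, for a set of times of positive Lebesgue measure, some arc starting at $v$ belongs to the coming generation and has a type at which $f>0$. We first show that active sites can be planted anywhere.

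\begin{lemma}\label{lem:plant}
If $\mu(f)>0$, there are $R$ and $p_f>0$ with the following property. For each $x\in G$ there is an event of probability $p_f$, depending only on the lives in $U(x,R)$, on which $U(x,R)$ almost surely contains a site that is $f$-active for the source $o$.
\end{lemma}

\begin{proof}
An arc stays in the coming generation for a time of at most $b$. So
\[
\int_0^\infty e^{-zt}\mu_t(f)\,dt\le C\sum_v\E\big[e^{-zS(v)};\ v\text{ is $f$-active}\big].
\]
As $z\downarrow\alpha$, the left side is asymptotic to $\mu(f)/(z-\alpha)$, which is of the order of $\Phi(z)$. Use Lemma \ref{lem:highway} with $r=D+D'+\rho$. By \eqref{eq:coal},
\[
\sum_v\E\big[e^{-zS(v)};\ \text{no }\cH_{v,i}\text{ occurs}\big]=o(\Phi(z)).
\]
So there are $v$ and $i$ for which $F=\cH_{v,i}\cap\{v\text{ is $f$-active for }o\}$ has positive probability. Up to a null set, $F$ depends on finitely many lives.

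Let $o'$ be a source with $d(o',v)\ge|o'|+|v|-D'$. By Lemma \ref{lem:morse}, the geodesic from $o'$ to any site of $U(v,\rho)$ meets $U(o,r)$. On $F$ it therefore passes through $\beta_i$, as does the geodesic from $o$. Thus $T(o',\cdot)-T(o,\cdot)$ is constant on $U(v,\rho)$. The arcs starting at $v$ then run through the same types for the two sources, up to a shift of time. So on $F$ the site $v$ is $f$-active for $o'$.

Given $x$, Lemma \ref{lem:ext} provides $x'\in U(x,D')$ with $|x'v|\ge|x'|+|v|-D'$. Take $o'=x'^{-1}$ and translate by $x'$. On the translate of $F$, the site $x'v$ is $f$-active for $o$.
\end{proof}

Now let $g$ be as in (c), and suppose that it is not zero $\mu$-almost everywhere. Then $\mu(g^+)=\mu(g^-)>0$. We shall show that arcs with descendants of both signs are rare, and also that they are frequent.

\emph{They are rare.} Positivity gives $Q_tg^\pm\ge e^{\alpha t}g^\pm$. Since $\mu Q_t=e^{\alpha t}\mu$, equality holds $\mu$-almost everywhere. Fix $t_*>t_0$ and put $k^\pm=\int_{t_0}^{t_*}Q_tg^\pm\,dt$. These functions are $\mu$-almost everywhere multiples of $g^\pm$, so $\mu(k^+k^->0)=0$.

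Let $Y_s$ be the number of $e\in\cC_s$ for which both integrals
\[
\int_{t_0}^{t_*}\ \sum_{e'\in\cC_{s+t}\text{ descending from }e}g^\pm(\zeta_{s+t}(e'))\,dt
\]
are positive. Their conditional means given $\cF_s$ are $k^\pm(\zeta_s(e))$. By part (b), for every choice of $t_*$,
\begin{equation}\label{eq:rare}
\E[Y_s]\le\mu_s(k^+k^->0)=O(e^{(\alpha-\varepsilon)s}).
\end{equation}

\emph{They are frequent.} Given $y$, apply Lemma \ref{lem:plant} to $g^+$ at $y$, and to $g^-$ at a site so far from $y$ that the two events depend on disjoint sets of lives. By \eqref{eq:energy} there are $r$ and $p''>0$, independent of $y$ and $z$, such that with $\Prob_{z,y}$-probability at least $2p''$ the ball $U(y,r)$ contains a $g^+$-active site and a $g^-$-active site.

Use Lemma \ref{lem:highway} with this $r$, and apply \eqref{eq:coal} to a large fixed number of the last allowed indices. For all but finitely many $y$ we obtain an event $F_y$ with $\Prob_{z,y}(F_y)\ge p''$ on which the following holds. Both active sites exist, and the geodesics from $o$ to all sites of $U(y,r)$ pass through one site $v$ at bounded distance from $y$.

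Suppose that $F_y$ occurs and that $|y|$ is large. For $s\in[S(v)-t_0-1,S(v)-t_0]$ let $e\in\cC_s$ be the arc from which $v$ descends. Both active sites descend from $e$, and they are born between the times $s+t_0$ and $s+C$. So $e$ is counted by $Y_s$ if $t_*$ is a large enough constant. Moreover $0\le s\le S(y)$ and $d(e^-,y)\le C$, so each pair $(s,e)$ arises from boundedly many $y$. Therefore
\[
p''\,\Phi(z)-C\le\sum_{|y|\text{ large}}\E\big[e^{-zS(y)};F_y\big]\le C\int_0^\infty e^{-zs}\,\E[Y_s]\,ds .
\]
As $z\downarrow\alpha$ the left side diverges, while the right side stays bounded by \eqref{eq:rare}. This contradiction proves (c). \qed

\section{Discussion and open problems}\label{sec:disc}

Our results do not contain those of \cite{IKM}, where, in the absence of exclusion, the number of children and the ages at reproduction may be unbounded. The bounds in (A2) make Lemma \ref{lem:morse} deterministic and Lemma \ref{lem:closure} exact. Without them, geodesics occasionally make long detours. In particular, exponential delays, which give the Eden model, are not covered.

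\begin{oproblem}
Extend Theorem \ref{thm:main} to delays with a density on $(0,\infty)$ and an exponential moment.
\end{oproblem}

On a tree the roots can be read off from a Laplace transform. In general we only know them as eigenvalues.

\begin{oproblem}
For a given tessellation of the hyperbolic plane, decide which laws of $\xi$ have a root other than $\alpha$ to the right of the critical line. Does such a root exist on every hyperbolic group when $b/a$ is close to $1$?
\end{oproblem}

We have not tried to optimize the power of $t$ in the almost sure bound.

\begin{oproblem}
Prove a law of the iterated logarithm for $N(t)-H(t)$.
\end{oproblem}

Finally, hyperbolicity is what keeps the competitors of a family within bounded distance of its founder.

\begin{oproblem}
Determine the second-order behaviour of $N(t)$ on groups of exponential growth that contain flats, such as the product of two free groups.
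\end{oproblem}

\begin{thebibliography}{99}

\bibitem{Athreya} K.~B. Athreya, Limit theorems for multitype continuous time Markov branching processes I, II. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{12} (1969), 320--332; \textbf{13} (1969), 204--214.

\bibitem{BM} R. Basu and M. Mj, First passage percolation on hyperbolic groups. \emph{Adv. Math.} \textbf{408} (2022), 108599.

\bibitem{BM26} R. Basu and M. Mj, Random trees in hyperbolic FPP. arXiv:2607.25567.

\bibitem{BT} I. Benjamini and R. Tessera, First passage percolation on a hyperbolic graph admits bi-infinite geodesics. \emph{Electron. Commun. Probab.} \textbf{22} (2017).

\bibitem{BK} J. van den Berg and H. Kesten, Inequalities for the time constant in first-passage percolation. \emph{Ann. Appl. Probab.} \textbf{3} (1993), 56--80.

\bibitem{BH} M.~R. Bridson and A. Haefliger, \emph{Metric Spaces of Non-Positive Curvature}. Springer, 1999.

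\bibitem{CF} D. Calegari and K. Fujiwara, Combable functions, quasimorphisms, and the central limit theorem. \emph{Ergodic Theory Dynam. Systems} \textbf{30} (2010), 1343--1369.

\bibitem{Cannon} J.~W. Cannon, The combinatorial structure of cocompact discrete hyperbolic groups. \emph{Geom. Dedicata} \textbf{16} (1984), 123--148.

\bibitem{Cantrell} S. Cantrell, Mixing of the Mineyev flow, orbital counting and Poincar\'e series for strongly hyperbolic metrics. arXiv:2210.11558.

\bibitem{GH} \'E. Ghys and P. de la Harpe (eds.), \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}. Birkh\"auser, 1990.

\bibitem{Gouezel} S. Gou\"ezel, Local limit theorem for symmetric random walks in Gromov-hyperbolic groups. \emph{J. Amer. Math. Soc.} \textbf{27} (2014), 893--928.

\bibitem{HH} P. Hall and C.~C. Heyde, \emph{Martingale Limit Theory and Its Application}. Academic Press, 1980.

\bibitem{HMQW} D. Hua, F. Manin, T. Queer and T. Wang, Local behavior of the Eden model on graphs and tessellations of manifolds. arXiv:2212.14146.

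\bibitem{IKM} A. Iksanov, K. Kolesko and M. Meiners, Asymptotic fluctuations in supercritical Crump--Mode--Jagers processes. \emph{Ann. Probab.} \textbf{52} (2024), 1538--1606.

\bibitem{Jagers} P. Jagers, General branching processes as Markov fields. \emph{Stochastic Process. Appl.} \textbf{32} (1989), 183--212.

\bibitem{Janson04} S. Janson, Functional limit theorems for multitype branching processes and generalized P\'olya urns. \emph{Stochastic Process. Appl.} \textbf{110} (2004), 177--245.

\bibitem{Janson18} S. Janson, Asymptotics of fluctuations in Crump--Mode--Jagers processes: the lattice case. \emph{Adv. in Appl. Probab.} \textbf{50A} (2018), 141--171.

\bibitem{Kechris} A.~S. Kechris, \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{KKM} K. Kolesko, A. Ko{\l}odziejska and M. Meiners, Asymptotic fluctuations in supercritical multi-type Crump--Mode--Jagers processes. arXiv:2607.22414.

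\bibitem{LP} P.~D. Lax and R.~S. Phillips, The asymptotic distribution of lattice points in Euclidean and non-Euclidean spaces. \emph{J. Funct. Anal.} \textbf{46} (1982), 280--350.

\bibitem{Nerman} O. Nerman, On the convergence of supercritical general (C-M-J) branching processes. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{57} (1981), 365--395.

\bibitem{Olofsson} P. Olofsson, Branching processes with local dependencies. \emph{Ann. Appl. Probab.} \textbf{6} (1996), 238--268.

\bibitem{PR} R. Phillips and Z. Rudnick, The circle problem in the hyperbolic plane. \emph{J. Funct. Anal.} \textbf{121} (1994), 78--116.

\bibitem{Schaefer} H.~H. Schaefer, \emph{Banach Lattices and Positive Operators}. Springer, 1974.

\end{thebibliography}

\end{document}
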